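\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\define}{\mathrel{\mathop:}=}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Free constructions of non-linear translation quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the linearity conjecture for translation generalized quadrangles by two free constructions. The first gives counterexamples inside Tits quadrangles of ovals. The second determines exactly which rings are kernels of translation quadrangles.
\end{abstract}

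\section{Introduction}
By the work of Andr\'e~\cite{And:54} and of Bruck and Bose~\cite{Bru-Bos:64}, every translation plane can be represented in a projective space. The reason is that its kernel, a ring of endomorphisms of the translation group, is a skew field. Translation generalized quadrangles, introduced by J.~A.~Thas in~\cite{Tha:74}, have a kernel as well. For finite quadrangles it is a field, and the resulting projective representation is the basis of their theory (see~\cite[Chapter 8]{Pay-Tha:09}).

The \emph{linearity conjecture} predicts the same behaviour for infinite quadrangles. Its strong form says that the kernel is always a skew field. Its weak form says that the kernel contains a skew field, which amounts to the existence of a projective representation. K.~Thas discusses this long-standing problem in~\cite{Tha:14}, where he relates it to Tits' question on locally finite generalized polygons.

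The known results support the conjecture. The kernel has no zero divisors, and it is a skew field for the so-called planar translation quadrangles (see Joswig~\cite{Jos:96} and~\cite[Section 4.9]{Mal:98}). K.~Thas~\cite{Tha:*} showed that every translation quadrangle is an ideal subquadrangle of one with a projective representation, and that in positive characteristic the quadrangle itself has such a representation.

We show that both forms of the conjecture are false, and we find the exact condition that replaces them. Call a ring $R$ \emph{invertible} if it is a subring of a ring in which every nonzero element of $R$ is a unit.

\begin{theorem}\label{thm:main}
A ring $R$ is isomorphic to the kernel of a translation generalized quadrangle if and only if it is invertible. In that case the quadrangle can be chosen of any infinite cardinality $\kappa \geq |R|$.
\end{theorem}

In particular $\Z$ is a kernel, which refutes the weak form. So is $\F_p[x]$, hence the strong form fails in every characteristic. There are even kernels that embed in no skew field.

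Our method is modelled on Struyve's free construction of geometries of type $\mathsf{C}_n$ and $\mathsf{H}_4$ in~\cite{Str:15}. There the part that cannot be built freely, a projective space, is fixed in advance, and new vertices are added over prescribed `precursors' in it. We fix a family of pairwise complementary submodules of an $R$-module, that is, a translation net, and add subgroups of the translation group freely over precursors in this family. The net keeps the elements of $R$ from becoming units, while the free part supplies the axioms of a quadrangle. The first construction also adapts Mazurkiewicz's construction of a set meeting every line of the plane twice~\cite{Maz:14}.

Section~\ref{section:def} contains the definitions and the necessity of the condition in Theorem~\ref{thm:main}. Section~\ref{section:oval} gives a short counterexample to the conjecture, and Section~\ref{section:gen} realizes every invertible ring. Some consequences are collected in Section~\ref{section:cons}.

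\section{Definitions}\label{section:def}
Rings are associative with $1 \neq 0$, subrings contain $1$, and modules are left modules.

\subsection{Translation quadrangles}
A \emph{generalized quadrangle} is a point-line geometry in which two points lie on at most one line, and in which a point off a line is collinear with exactly one point of that line. We always assume \emph{thickness}: each point and each line is incident with at least three elements.

A \emph{translation (generalized) quadrangle} is a generalized quadrangle together with a point $\infty$ and an abelian group $T$ of automorphisms that fixes every line through $\infty$ and acts sharply transitively on the points not collinear with $\infty$.

\subsection{Kantor families}
We recall the standard description by cosets (see~\cite{Kan:80}, \cite[Section 8.2]{Pay-Tha:09} and~\cite[Section 4.9]{Mal:98}). A \emph{Kantor family} in an abelian group $T$ consists of subgroups $0 \neq A_i \leq A_i^*$, indexed by a set $I$ with $|I| \geq 3$, such that the following hold.
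\begin{itemize}
\item[(K1)] $T = A_i^* \oplus A_j$ for $i \neq j$.
\item[(K2)] The sum $A_i + A_j + A_k$ is direct for distinct $i,j,k$.
\item[(K3)] $T = A_i^* \cup \bigcup_{j \neq i} (A_i + A_j)$ for every $i$.
\end{itemize}
Fix $i$, put $N_i \define A_i^*/A_i$, and write $\bar A_j \cong A_j$ for the image of $A_j$ in $T/A_i$, where $j \neq i$. The axioms imply:
\begin{itemize}
\item[($*$)] Each nonzero element of $T/A_i$ lies in exactly one of the subgroups $N_i$ and $\bar A_j$ ($j \neq i$), and each $\bar A_j$ is a complement of $N_i$.
\end{itemize}
As $N_i$ has at least two different complements, it is nonzero.

A Kantor family defines a geometry. Its points are the elements of $T$, the cosets $g + A_i^*$ and a symbol $\infty$. Its lines are the cosets $g + A_i$ and symbols $[i]$. The line $g + A_i$ is incident with its elements and with $g + A_i^*$, and the line $[i]$ with $\infty$ and the cosets of $A_i^*$. This is a translation quadrangle with group $T$. Indeed, the main axiom follows from (K1) for a point $g + A_i^*$ and a line $h + A_j$ with $j \neq i$, it follows from ($*$) for a point $g$ and a line $h + A_i$, and it is immediate in the other cases.

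Conversely, every translation quadrangle arises in this way. One picks a point $o$ not collinear with $\infty$, and takes for $A_i$ and $A_i^*$ the stabilizers of a line through $o$ and of the point on that line collinear with $\infty$.

\subsection{The kernel}
The \emph{kernel} $K$ is the ring of endomorphisms of $T$ that map each $A_i$ and each $A_i^*$ into itself. A \emph{projective representation} is a vector space structure on $T$, over some skew field, for which all $A_i$ and $A_i^*$ are subspaces. One exists if and only if $K$ contains a skew field.

The injectivity in the next proposition is known. We give a full proof because we also need the action on $N_i$.

\begin{prop}\label{prop:ker}
Every nonzero $\alpha \in K$ is injective on $T$ and induces a bijection on each $N_i$. In particular $K$ is an invertible ring.
\end{prop}
\proof
Suppose that $\alpha a = 0$ for some nonzero $a \in A_j$, and let $i \neq j$. For $v \in N_i$ the element $\bar a + v$ of $T/A_i$ lies in some $\bar A_l$ by ($*$), so $\alpha v = \alpha(\bar a + v) \in N_i \cap \bar A_l = 0$. Hence $\alpha$ annihilates $N_i$, and therefore maps $T/A_i$ into $\bar A_l$ for every $l \neq i$. It follows that $\alpha T \leq A_i$. This holds for at least two indices $i$, so $\alpha = 0$, a contradiction. Thus $\alpha$ is injective on each $A_j$.

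Now fix $i \neq j$ and a nonzero $a \in \bar A_j$, so that $\alpha a \neq 0$. Let $v \in N_i$. If $\alpha v = 0$, choose $l$ with $a + v \in \bar A_l$. Then $\alpha a \in \bar A_j \cap \bar A_l$, so $l = j$ and $v = 0$. For arbitrary $v$, choose $l$ with $\alpha a + v \in \bar A_l$, and then $v' \in N_i$ with $a + v' \in \bar A_l$. We get $v - \alpha v' \in N_i \cap \bar A_l = 0$. So $\alpha$ is bijective on $N_i$.

As $\alpha$ is injective on $A_i$, on $A_i^*/A_i$ and on $T/A_i^* \cong A_j$, it is injective on $T$. Finally, since $N_i \neq 0$, the map $K \to \mathrm{End}(N_i)$ is an embedding that sends nonzero elements to units.
\qed

The kernel is often defined by asking only that the $A_i$ are preserved. This gives the same ring when $|A_i| > 2$, so in particular in all our examples. To see this, let $\alpha$ preserve all $A_i$, and suppose that $v \in N_i$ and $0 \neq \alpha v \in \bar A_l$. For nonzero $a \in \bar A_l$ we have $a + v \in \bar A_k$ for some $k \neq l$, so $\alpha(a+v) \in \bar A_k \cap \bar A_l = 0$. Hence $\alpha$ takes the same nonzero value on all nonzero elements of $\bar A_l$, which forces $|A_l| = 2$.

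\section{Quadrangles from ovals}\label{section:oval}
Let $R$ be a commutative domain of infinite cardinality $\kappa$, with field of fractions $F$. In this section we assume that $R$ has a subset $\Sigma$ of cardinality $\kappa$ such that the difference of any two distinct elements of $\Sigma$ is a unit of $R$. We construct a translation quadrangle with kernel $R$.

\subsection{Intermediate objects}
We work in the affine plane $F^2$, and call a line \emph{vertical} if the first coordinate is constant on it. The intermediate objects are the subsets $O$ of $\Sigma \times F$ with the following properties.
\begin{itemize}
\item[(S)] $|O| < \kappa$.
\item[(P)] No vertical line contains two points of $O$, and no line contains three.
\end{itemize}
The letters refer to `small' and `partial'.

\subsection{Extension procedure}
Let $\ell$ be a non-vertical line containing fewer than two points of $O$. Consider the vertical lines through a point of $O$ and the lines joining two points of $O$. There are fewer than $\kappa$ of these, and each meets $\ell$ at most once. On the other hand $\ell$ has $\kappa$ points in $\Sigma \times F$. We add to $O$ one of these points that lies on none of the lines considered. This preserves Properties (S) and (P).

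\subsection{Construction of the quadrangle}
Enumerate the non-vertical lines in order type $\kappa$. Starting from the empty set, apply the procedure to each line in turn until it contains two points of $O$, and take unions at limit stages. Each line contributes at most two points, so (S) holds at every stage before $\kappa$. The final set $O \subset \Sigma \times F$ satisfies (P) and meets every non-vertical line in exactly two points.

Put $T \define R \oplus R \oplus F$, and for $p = (s,y) \in O$ put
\[ A_p \define R\,(1,s,y), \qquad A_p^* \define \{ (r, rs, v) : r \in R,\ v \in F \}. \]

\begin{prop}\label{prop:oval}
These subgroups form a Kantor family in $T$ with kernel $R$.
\end{prop}
\proof
If $p = (s,y)$ and $p' = (s',y')$ are distinct points of $O$, then $s - s'$ is a unit, so $(1,s)$ and $(1,s')$ form a basis of $R^2$. This gives (K1). Axiom (K2) holds because no three points of $O$ are collinear.

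For (K3) let $w = (w_1,w_2,w_3) \in T \setminus A_p^*$, so $w_2 \neq w_1 s$. Then $w$ and $(1,s,y)$ span a plane of $F^3$ with an equation $u_3 = a u_1 + b u_2$. This plane corresponds to a non-vertical line through $p$, which contains a second point $p' = (s',y')$ of $O$. Write $(w_1,w_2) = r(1,s) + r'(1,s')$ with $r,r' \in R$. A vector of the plane is determined by its first two coordinates, so $w = r(1,s,y) + r'(1,s',y') \in A_p + A_{p'}$.

Scalar multiplication embeds $R$ in the kernel. Any element $\alpha$ of the kernel agrees with some $r \in R$ on the generator $(1,s,y)$ of $A_p$. Then $\alpha - r$ is not injective, so $\alpha = r$ by Proposition~\ref{prop:ker}.
\qed

For example, take
\[ R \define \Z[x]\bigl[(x^m - x^n)^{-1} : m > n \geq 0\bigr], \qquad \Sigma \define \{x^n : n \geq 0\}. \]
Reduction modulo $2$ defines a homomorphism $R \to \F_2(x)$, so $2$ is not a unit of $R$. As $R$ has characteristic zero, it contains no field. This already disproves both forms of the conjecture.

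The set $O$ is an oval of the projective plane over $F$, whose tangents are vertical. Replacing $R$ by $F$ in the definition of the Kantor family gives the Tits quadrangle $T_2(O)$, which contains our example as a subquadrangle.

\section{Quadrangles with a prescribed kernel}\label{section:gen}
A ring such as $\Z$ has no set $\Sigma$ as above, and an invertible ring need not have a skew field of fractions. We deal with the first difficulty by using a net of infinite rank, and with the second by reserving new coordinates for each subgroup that we add.

\subsection{Setting}
Let $R$ be a subring of a ring $U$ in which all nonzero elements of $R$ are units, and let $\kappa \geq |R|$ be an infinite cardinal. We may assume that $U$ is generated by $R$ and these inverses, so $|U| \leq \kappa$. Let $\Sigma$ be the set of ordinals below $\kappa$, take commuting variables $X_s$ ($s \in \Sigma$), and put
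\[ \Lambda \define \Z\bigl[X_s,\ (X_s - X_t)^{-1} : s,t \in \Sigma,\ s \neq t\bigr]. \]

The additive group of $\Lambda$ is free of rank $\kappa$. Indeed, let $\Lambda_s$ be the subring defined in the same way from the variables $X_t$ with $t<s$. Their differences are units of $\Lambda_s$, so by partial fractions $\Lambda_{s+1}$ is a free $\Lambda_s$-module on the elements $X_s^n$ ($n \geq 0$) and $(X_s - X_t)^{-n}$ ($n \geq 1$, $t < s$). This basis contains $1$, so every $\Z$-basis of $\Lambda_s$ extends to one of $\Lambda_{s+1}$. At limit stages we take unions.

Fix a $\Z$-basis of $\Lambda$, and put
\[ \widehat M \define (U \otimes_\Z \Lambda)^2, \qquad M \define (R \otimes_\Z \Lambda)^2 . \]
Then $\widehat M$ is a free $U$-module with a fixed basis, and $M$ consists of the vectors with all coordinates in $R$. For $s \in \Sigma$ let
\[ \widehat B_s \define \{ (e, X_s e) : e \in U \otimes_\Z \Lambda \}, \qquad B_s \define \widehat B_s \cap M . \]
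Since $X_s - X_t$ is a unit of $\Lambda$, we have
\begin{equation}\label{eq:net}
\widehat M = \widehat B_s \oplus \widehat B_t \quad \text{and} \quad M = B_s \oplus B_t \qquad (s \neq t).
\end{equation}
The free $R$-modules $B_s$ form the fixed net.

For each $s \in \Sigma$ take a copy $V_s$ of the $U$-module $\widehat M$, with an isomorphism $\iota_s : \widehat M \to V_s$. Put $V \define \bigoplus_{s \in \Sigma} V_s$. The translation group will be the $R$-module
\[ T \define M \oplus V, \]
which has cardinality $\kappa$. We also put $A_s^* \define B_s \oplus V$ for all $s \in \Sigma$.

\subsection{Intermediate objects}\label{section:inter}
Consider a subset $J$ of $\Sigma$ together with $U$-linear maps $\sigma_i : \widehat B_i \to V$ for $i \in J$. These define $R$-submodules
\[ A_i \define \{ (x, \sigma_i(x)) : x \in B_i \} \leq A_i^* . \]
In the terminology of~\cite{Str:15}, $B_i$ plays the role of the precursor of $A_i$. By~\eqref{eq:net} we have, for any choice of the maps,
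\begin{equation}\label{eq:K1}
T = A_s^* \oplus A_i \qquad (i \in J,\ s \in \Sigma \setminus \{i\}).
\end{equation}
For distinct $k,l \in J$ let $\tau_{kl} : \widehat M \to V$ be the $U$-linear map extending $\sigma_k$ and $\sigma_l$. The sum $A_k + A_l$ is direct, and it is the graph of the restriction of $\tau_{kl}$ to $M$.

The intermediate objects are the systems $(J,(\sigma_i)_{i \in J})$ with the following properties.
\begin{itemize}
\item[(S)] $|J| < \kappa$, and the image of each $\sigma_i$ lies in the sum of finitely many $V_s$.
\item[(P)] The sum $A_j + A_k + A_l$ is direct for distinct $j,k,l \in J$.
\end{itemize}
We call $j \in \Sigma$ \emph{fresh} if $j \notin J$ and all values of all $\sigma_i$ have zero component in $V_j$. By (S), fewer than $\kappa$ elements of $\Sigma$ fail to be fresh.

\subsection{Extension procedures}\label{section:ext}
Let an intermediate object be given. We describe two ways to extend it, of which the second uses the first.

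\paragraph{Procedure A -- Adding a subgroup through a vector.}
Let $j$ be fresh, and let $a = (b,v) \in T$ be such that
\begin{enumerate}
\item $b$ is a nonzero element of $B_j$,
\item $v$ has zero component in $V_j$,
\item $a \notin A_k + A_l$ for all distinct $k,l \in J$.
\end{enumerate}
Choose a coordinate function $c : \widehat M \to U$ with $c(b) \neq 0$. As $c(b)$ lies in $R$, it is a unit of $U$. For $x \in \widehat B_j$ define
\[ \rho(x) \define c(x)\,c(b)^{-1}, \qquad \sigma_j(x) \define \rho(x)\, v + \iota_j\bigl(x - \rho(x)\, b\bigr). \]
Both maps are left $U$-linear. We add $j$ to $J$, with the map $\sigma_j$.

\begin{prop}\label{prop:A}
Procedure A yields an intermediate object in which $a \in A_j$.
\end{prop}
\proof
We have $\rho(b) = 1$, so $\sigma_j(b) = v$ and $a \in A_j$. Property (S) holds because $v$ has finitely many nonzero components.

For (P) it suffices to show that $A_j \cap (A_k + A_l) = 0$ for distinct old indices $k$ and $l$. Suppose that $\sigma_j(x) = \tau_{kl}(x)$ for a nonzero $x \in B_j$. Comparing the components in $V_j$, and using condition 2 and the freshness of $j$, we find $x = \rho(x) b$. In particular $c(x) \neq 0$. Since $x \in M$, the element $c(x)$ lies in $R$, so $\rho(x)$ is a unit of $U$. Now
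\[ \rho(x)\, v = \sigma_j(x) = \tau_{kl}(\rho(x)\, b) = \rho(x)\, \tau_{kl}(b). \]
Hence $v = \tau_{kl}(b)$, that is, $a \in A_k + A_l$. This contradicts condition 3.
\qed

\paragraph{Procedure B -- Covering a vector.}
Let $i \in J$ and $w \in T$ be such that $w \notin A_i^*$, and $w \notin A_i + A_l$ for all $l \in J \setminus \{i\}$. For each $j \in \Sigma \setminus J$, the coset $w + A_i$ contains exactly one element $w_j$ of $A_j^*$, by~\eqref{eq:K1}. We choose a fresh $j$ for which $a \define w_j$ satisfies conditions 1--3, and apply Procedure A.

\begin{prop}\label{prop:B}
Such an index $j$ exists, and after the extension $w \in A_i + A_j$.
\end{prop}
\proof
As $w \notin A_i^* = A_i + V$, the component of $w_j$ in $M$ is a nonzero element of $B_j$. So condition 1 always holds. By~\eqref{eq:net} it also follows that the elements $w_j$ are pairwise distinct.

If $j$ is fresh, then $w_j$ and $w$ have the same component in $V_j$. Thus condition 2 excludes only finitely many fresh indices.

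Let $k,l \in J$ be distinct. If $i \in \{k,l\}$, then $w + A_i$ is disjoint from $A_k + A_l$ by the assumption on $w$. Otherwise these sets share at most one element, by (P). So each pair $\{k,l\}$ excludes at most one index, and condition 3 excludes fewer than $\kappa$ indices in total.

Since there are $\kappa$ fresh indices, a suitable $j$ exists. After the extension we have $w \in A_i + w_j \subset A_i + A_j$.
\qed

\subsection{Construction of a quadrangle with kernel $R$}\label{section:constr}
We begin with four subgroups, chosen so that the kernel cannot be larger than $R$. Let $\sigma_0$ and $\sigma_1$ be zero, and let $\sigma_2$ be the restriction of $\iota_2$. Then $A_0 + A_1 = M \oplus 0$ and $\sigma_2$ is injective, so this is an intermediate object. The index $3$ is fresh for it.

Let $e$ be one of the basis vectors of $\Lambda$, put $b \define (e, X_3 e) \in B_3$, and let $c$ be the coordinate of $e$ in the first factor, so that $c(b) = 1$. As $B_2$ is infinite, we can choose $b' \in B_2$ such that $-\sigma_2(b')$ differs from $\tau_{01}(b)$, $\tau_{02}(b)$ and $\tau_{12}(b)$. Apply Procedure A with $j = 3$, with $a \define (b, -\sigma_2(b'))$ and with this function $c$.

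We claim that the nonzero vector $z \define (b + b', 0)$ satisfies
\begin{equation}\label{eq:rigid}
(A_0 + A_1) \cap (A_2 + A_3) = Rz .
\end{equation}
The left side consists of the vectors $(x+y, 0)$ with $x \in B_3$, $y \in B_2$ and $\sigma_3(x) + \sigma_2(y) = 0$. It therefore contains $Rz$. Conversely, the component in $V_3$ of this equation gives $x = rb$ with $r = c(x) \in R$, and the component in $V_2$ then gives $y = rb'$. This proves the claim.

Now list the pairs $(i,w) \in \Sigma \times T$ in a sequence of length $\kappa$ in which each pair occurs $\kappa$ times, and hence cofinally often. At each stage apply Procedure B to the listed pair if it satisfies the assumptions of that procedure, and do nothing otherwise. At limit stages take unions, which preserves (P). At a stage $\xi < \kappa$ we have $|J| \leq |\xi| + 4$, and a map $\sigma_i$ is never changed once it is defined. So (S) holds at all these stages.

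Let $I$ be the union of all the sets $J$.

\begin{prop}\label{prop:final}
The subgroups $A_i \leq A_i^*$ ($i \in I$) form a Kantor family in $T$ with kernel $R$. Each $A_i$ is a free $R$-module of rank $\kappa$.
\end{prop}
\proof
The last statement holds as $A_i \cong B_i$. Axiom (K1) is~\eqref{eq:K1}, and (K2) follows from (P). Let $i \in I$ and $w \in T \setminus A_i^*$. The pair $(i,w)$ is listed at some stage after $i$ has entered $J$. Either $w$ already lies in some $A_i + A_j$ at that stage, or it does so afterwards by Proposition~\ref{prop:B}. This gives (K3).

All $A_i$ and $A_i^*$ are submodules of the faithful $R$-module $T$, so scalar multiplication embeds $R$ in the kernel. An element $\alpha$ of the kernel preserves the left side of~\eqref{eq:rigid}, so $\alpha z = rz$ for some $r \in R$. By Proposition~\ref{prop:ker}, applied to $\alpha - r$, we conclude that $\alpha = r$.
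\qed

Propositions~\ref{prop:ker} and~\ref{prop:final} together prove Theorem~\ref{thm:main}.

\section{Further properties}\label{section:cons}

\subsection{Changing the base point}
A quadrangle may be a translation quadrangle in more than one way. We show that a different choice of $\infty$ or $T$ does not save the conjecture.

A \emph{symmetry} about a line $L$ is an automorphism fixing every line that meets $L$. We use the standard fact that a nontrivial symmetry about $L$ fixes no point off $L$ (see~\cite[Section 4.4]{Mal:98}). The group $A_i$ consists of symmetries about $[i]$, and on each other line meeting $[i]$ it is transitive on the points off $[i]$. Hence it is the full group of symmetries about $[i]$. By (K1) all $A_i$ are isomorphic.

\begin{prop}\label{prop:inv}
The isomorphism type of the group $A_i$ depends only on the underlying generalized quadrangle.
\end{prop}
\proof
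Consider two translation structures, with base points $\infty$ and $\infty'$. If $\infty = \infty'$ we are done by the above. Otherwise there are disjoint lines $L$ through $\infty$ and $L'$ through $\infty'$. Let $N$ and $N'$ be two different lines meeting both. They are disjoint. Let $q$ be a point of $N$ on neither $L$ nor $L'$.

Some symmetry $g$ about $L$ maps $N \cap L'$ to $q$, and some symmetry $h$ about $L'$ maps $N \cap L$ to $q$. The lines $gL'$ and $hL$ both pass through $q$ and meet $N'$, so they coincide. Hence the groups of symmetries about $L$ and $L'$ are conjugate.
\qed

\begin{cor}
There are $2^{\aleph_0}$ pairwise non-isomorphic countable generalized quadrangles that are translation quadrangles, but have no projective representation for any choice of base point and translation group.
\end{cor}
\proof
Apply Proposition~\ref{prop:final} with $\kappa = \aleph_0$ to the proper subrings $R$ of $\Q$. A nonzero free $R$-module is torsion-free and not divisible, so it is not the additive group of a vector space. Its additive group determines the set of primes that are units in $R$, and hence $R$. The result now follows from Proposition~\ref{prop:inv}.
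\qed

\subsection{Kernels that embed in no skew field}
One might still hope that the kernel is always a subring of a skew field. This fails too. A \emph{$2$-fir} is a ring in which every right ideal with at most two generators is free of unique rank. Gerasimov~\cite{Ger:79} proved that every $2$-fir is invertible, and there exist $2$-firs that embed in no skew field (for both facts see~\cite[Sections 2.11 and 7.11]{Coh:06}). Theorem~\ref{thm:main} therefore has the following consequence.

\begin{cor}
There is a translation generalized quadrangle whose kernel embeds in no skew field.
\end{cor}

\begin{thebibliography}{99}

\bibitem{And:54}
J.~Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe, \emph{Math. Z.} \textbf{60} (1954), 156--186.

\bibitem{Bru-Bos:64}
R.~H.~Bruck and R.~C.~Bose, The construction of translation planes from projective spaces, \emph{J. Algebra} \textbf{1} (1964), 85--102.

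\bibitem{Coh:06}
P.~M.~Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{Ger:79}
V.~N.~Gerasimov, Inverting homomorphisms of rings, \emph{Algebra i Logika} \textbf{18} (1979), 648--663.

\bibitem{Jos:96}
M.~Joswig, Translation generalized quadrangles, \emph{Arch. Math.} \textbf{67} (1996), 253--264.

\bibitem{Kan:80}
W.~M.~Kantor, Generalized quadrangles associated with $G_2(q)$, \emph{J. Combin. Theory Ser. A} \textbf{29} (1980), 212--219.

\bibitem{Maz:14}
S.~Mazurkiewicz, Sur un ensemble plan qui a avec chaque droite deux et seulement deux points communs, \emph{C. R. Soc. Sci. Varsovie} \textbf{7} (1914), 382--384.

\bibitem{Pay-Tha:09}
S.~E.~Payne and J.~A.~Thas, \emph{Finite Generalized Quadrangles}, second edition, European Mathematical Society, 2009.

\bibitem{Str:15}
K.~Struyve, Free constructions of geometries of Coxeter type, arXiv preprint, 2015.

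\bibitem{Tha:74}
J.~A.~Thas, Translation 4-gonal configurations, \emph{Atti Accad. Naz. Lincei Rend.} \textbf{56} (1974), 303--314.

\bibitem{Tha:14}
K.~Thas, An obstruction relating locally finite polygons to translation quadrangles, arXiv:1406.6583.

\bibitem{Tha:*}
K.~Thas, arXiv preprint on the linearity conjecture for translation generalized quadrangles. (Quoted from memory; not used in the proofs.)

\bibitem{Mal:98}
H.~Van Maldeghem, \emph{Generalized Polygons}, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
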